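\documentclass[12pt]{amsart}
\usepackage{fullpage, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
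\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Tame morphisms of curves over arbitrary fields of characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic two. We prove that all curves over $k$ admit tame morphisms to the projective line if and only if $k$ is perfect and all curves over $k$ have points of odd degree. We also find the optimal bound for the degree of a field extension over which a tame morphism exists, for curves of even genus and for pointed curves of any genus; for unpointed curves of genus one there is no bound. This sharpens theorems of Kedlaya--Litt--Witaszek. Finally, we disprove their conjecture that a curve has only one Sugiyama--Yasuda class.
\end{abstract}

\maketitle

\section{Introduction}

Many techniques from characteristic $0$ apply to a curve in characteristic $p$ once it is presented as a tame cover of the projective line. One would therefore like to know over which fields $k$ such presentations exist. For $p \neq 2$ they always do, by Fulton \cite{Ful69} when $k$ is infinite and by Kedlaya--Litt--Witaszek \cite[Theorem~2.1]{KLW} when $k$ is finite.

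For $p=2$ the answer depends on $k$. Schr\"oer \cite[Theorem~6.1]{Sch03} showed that the generic curve of genus at least $3$ has no tame morphism to $\PP^1$, whereas Sugiyama--Yasuda \cite{SY20} constructed one on every curve over an algebraically closed field. The strongest results we know of for other fields are the following \cite[Theorems~1.2--1.4]{KLW}.

\begin{theorem}[Kedlaya--Litt--Witaszek] \label{T:KLW}
Suppose that $p=2$.
\begin{enumerate}
\item[(a)] Every curve over a finite field admits a tame morphism.
\item[(b)] A curve of genus $g \neq 1$ acquires a tame morphism over an extension of its base field whose degree is bounded in terms of $g$.
\item[(c)] Some elliptic curve over the perfect closure of $\FF_2(t)$ admits no tame morphism.
\end{enumerate}
\end{theorem}

Our first result replaces the finiteness hypothesis in (a) by a necessary and sufficient condition.

\begin{theorem} \label{T:main1}
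For a field $k$ of characteristic $2$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every curve over $k$ admits a tame morphism to $\PP^1_k$.
\item[(b)] The field $k$ is perfect, and every curve over $k$ has a closed point of odd degree.
\item[(c)] The field $k$ is perfect, and $H^1(k,A)[2]=0$ for every abelian variety $A$ over $k$.
\end{enumerate}
\end{theorem}

Our second result concerns the best constant in Theorem~\ref{T:KLW}(b). Let $N(g)$ be the least $N \leq \infty$ such that every curve of genus $g$ over a field of characteristic $2$ acquires a tame morphism over an extension of degree at most $N$. Define $N_{\perf}(g)$ in the same way, allowing only perfect base fields.

\begin{theorem} \label{T:main2}
The following statements hold.
\begin{enumerate}
\item[(a)] If $g$ is even, then $N(g) = 2^{2g+1}$ and $N_{\perf}(g) = 2^g$.
\item[(b)] We have $N(1) = \infty$ and $N_{\perf}(1) = 2$.
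\item[(c)] If $g \geq 3$ is odd, then $4^g \leq N(g) \leq (2g-2)4^g$ and $2^g \leq N_{\perf}(g) \leq (g-1)2^{g-1}$.
\item[(d)] For curves of any genus $g$ having a rational point, the optimal bound is $4^g$ over arbitrary fields and $2^g$ over perfect fields.
\end{enumerate}
\end{theorem}

Thus the exclusion of genus $1$ in Theorem~\ref{T:KLW}(b) is necessary, but only over imperfect fields. Apart from the value $N_{\perf}(3)=8$, we have not been able to close the gap in (c).

Both theorems rest on a criterion for an individual curve $X$. In \cite{KLW}, the construction of Sugiyama--Yasuda is organized into a family of conic bundles over the second Frobenius twist $X^{(2)}$. Their Brauer classes, the \emph{SY classes}, govern the existence of tame morphisms when $k$ is perfect. We use instead the classes of these bundles in $H^2(X^{(2)},\mu_2)$. Over any field, a tame morphism exists precisely when one of these classes comes from a line bundle on $X$ itself (Theorem~\ref{T:criterion}). We then show that the degree of each class is the $a$-number of $X$ modulo $2$ (Theorem~\ref{T:parity}). This gives a new obstruction: a curve with odd $a$-number and no point of odd degree has no tame morphism.

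The lower bounds come mostly from a computation for hyperelliptic curves, which also disproves \cite[Conjecture~7.5]{KLW}.

\begin{theorem} \label{T:main3}
Over the perfect closure of $\FF_2(s)$, the genus $2$ curve $y^2+y=x^3+x^{-1}$ has both a trivial and a nontrivial SY class.
\end{theorem}

\subsection*{Notations}

From now on all fields have characteristic $2$, and $\wp(z)=z^2+z$. We write $\kbar$ for an algebraic closure of $k$ and $k^{\perf}$ for the perfect closure; note that $k/\wp(k) \cong k^{\perf}/\wp(k^{\perf})$. Cohomology of finite group schemes is fppf cohomology.

A \emph{curve} is smooth, projective, and geometrically irreducible. Throughout, $X$ is a curve of genus $g$ over $k$ with function field $K$, and $R_X$ is the set of $f \in K$ with $df \neq 0$. A \emph{tame morphism} on $X$ is an element of $R_X$, viewed as a map to $\PP^1_k$, whose ramification index $e_x$ is odd at every $x \in X(\kbar)$. The \emph{index} of $X$ is the greatest common divisor of the degrees of its closed points.

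The \emph{$a$-number} $a_X$ is the dimension of the space of regular exact differentials on $X_{\kbar}$. The \emph{$2$-rank} $\sigma_X$ is defined by $\#\Pic(X_{\kbar})[2]=2^{\sigma_X}$. We have $\sigma_X \leq g$, with equality if and only if $a_X=0$; then $X$ is \emph{ordinary}. For $k$ perfect, $\calC$ denotes the Cartier operator, and $\theta$ denotes the \emph{canonical theta characteristic} $\calO_X(\frac12 \divi(df))$, whose class does not depend on $f \in R_X$. Squaring identifies rational sections of $\theta$ with exact differentials, so $a_X=h^0(\theta)$.

\section{The Sugiyama--Yasuda symbol over an arbitrary field}

The symbol of Sugiyama--Yasuda involves square roots of constants. We begin by restating its properties in terms of its square, which is defined over $k$.

\begin{defn}
Let $X^{(i)}$ be the base extension of $X$ along the $2^i$-th power map of $k$. Using the relative Frobenius, we regard $X^{(i)}$ as the space $X$ equipped with the subsheaf $\calO_i = k\cdot \calO^{2^i}$ of $\calO=\calO_X$. Its function field is $K_i = k \cdot K^{2^i}$. For a line bundle $\Lambda$ or divisor $D$ on $X$, write $\Lambda^{(2)}$ or $D^{(2)}$ for the base extension to $X^{(2)}$. If $k$ is perfect, then every line bundle on $X^{(2)}$ arises in this way.

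A \emph{local coordinate} on an open set $U$ is an element $t\in\calO(U)$ such that $dt$ vanishes nowhere. Then $1,t,t^2,t^3$ is a basis of $\calO$ over $\calO_2$ on $U$, and $1,t^2$ is a basis of $\calO_1$. Put $\Theta = \calO_1/\calO_2$, a line bundle on $X^{(2)}$. Via $f^2 \mapsto (df)^2$, we identify it with the sheaf of quadratic differentials given locally by $\calO_2\,(dt)^2$. Comparing transition functions gives $\Theta^{2} \cong \omega_{X^{(2)}}$; in particular, $\deg\Theta=g-1$.
\end{defn}

\begin{defn}
A closed point $x$ is \emph{separable} if its residue field $\kappa = \kappa(x)$ is separable over $k$. If $t$ is a uniformizer at such a point, then the completions of $\calO$ and $\calO_2$ at $x$ are $\kappa[[t]]$ and $\kappa[[t^4]]$. For $f \in R_X$, let $n_x(f)=\ord_x(df)+1$ be the least odd exponent in the expansion of $f$. Following \cite{SY20}, we call $f$ \emph{pseudotame} at $x$ if
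\begin{equation} \label{eq:pseudotame}
f = A + t^{n_x(f)}u \qquad \text{with } A \in \kappa((t^4)),\ u \in \kappa[[t]]^\times.
\end{equation}
This may be checked over $\kbar$. The function $f$ is tame at $x$ if and only if one can take $A \in \kappa$, and then $e_x=|n_x(f)|$.
\end{defn}

The second assertion of the next lemma is a form of Schr\"oer's obstruction \cite[Theorem~6.1]{Sch03}.

\begin{lemma} \label{L:separable}
Suppose that $f \in R_X$ is tame above a closed point $x$, and that it is ramified or has a pole there. Then $x$ is separable. Consequently, if $X$ admits a tame morphism, then the canonical theta characteristic of $X_{\kbar}$ is the class of a divisor on $X$.
\end{lemma}
\begin{proof}
An unramified pole is \'etale over a rational point, hence separable. Otherwise the ramification index $e$ is odd and at least $3$. Replacing $f$ by $1/f$ if necessary, we may assume that $f$ is regular at $x$. The Hasse derivative of $f$ of order $e-1$ with respect to a local coordinate lies in $\calO_{X,x}$, and since $\binom{e}{e-1}$ is odd, it has a simple zero at each geometric point above $x$. Hence $x$ is geometrically reduced. For the second assertion, take the divisor $\sum_x \frac12(n_x(f)-1)\,x$, the sum being over separable points.
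\end{proof}

\begin{defn}
For $f,t \in R_X$, write $f=A_0+A_1t+A_2t^2+A_3t^3$ with $A_i \in K_2$, and define the rational section
\[
S(f,t) = \frac{A_1A_3+A_2^2}{A_1^2+t^4A_3^2}\,(dt)^2
\]
of $\Theta$. Note that $S(f,t)=0$ if $f$ is $t^3$, $t^{-1}$, or $A_0+A_1t$.
\end{defn}

\begin{theorem}[Sugiyama--Yasuda] \label{T:SY}
The symbol $S$ has the following properties.
\begin{enumerate}
\item[(a)] It is symmetric, and $S(f,h)+S(h,t)=S(f,t)$ for all $f,h,t \in R_X$.
\item[(b)] If $t$ is pseudotame at a geometric point, then $S(f,t)$ is regular there if and only if $f$ is pseudotame there.
\item[(c)] If the $t_i$ are local coordinates on an open covering of $X$, then the class of the cocycle $(S(t_i,t_j))$ in $H^1(X^{(2)},\Theta)$ is zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Each assertion can be checked over $\kbar$; for (c) this uses flat base change. Over $\kbar$, our $S$ is the square of the symbol of \cite[Definition~4.2]{KLW}. The assertions are then proved in \cite[\S\S 2--3]{SY20}; see also \cite[Theorem~4.7, Lemma~5.3, Lemma~6.3]{KLW}.
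\end{proof}

\begin{defn}
An \emph{SY structure} on $X$ is a map $\rho$ from $R_X$ to the rational sections of $\Theta$ such that $\rho(f)+\rho(t)=S(f,t)$ for all $f,t$, and such that $\rho(t)$ is regular wherever $t$ is a local coordinate.

By Theorem~\ref{T:SY}, giving $\rho$ amounts to giving a cochain $(\rho(t_i))$ that bounds the cocycle in (c). Thus SY structures exist, form a torsor under $H^0(X^{(2)},\Theta)$, and extend along extensions of $k$. If $\rho(f)=0$, then $f$ is pseudotame at all geometric points. Conversely, a tame $f$ satisfies $\rho(f)=0$ for the SY structure $\rho=S(f,\cdot)$.
\end{defn}

For $k$ perfect, the SY structures are the elements of the SY torsor of \cite[Definition~6.2]{KLW}. They are a version of Hoshi's Frobenius-projective structures of level $2$ \cite{Hos20}.

\section{Conic bundles and tame morphisms}

We next recall the conic bundles of \cite[\S 6]{KLW} and extract from them a complete obstruction.

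\begin{defn}
Let $\rho$ be an SY structure and put $W=\calO/\calO_2$, a bundle of rank $3$ on $X^{(2)}$. For a local coordinate $t$ with $\rho(t)=r\,(dt)^2$, set
\begin{equation} \label{eq:Q}
Q(A_1t+A_2t^2+A_3t^3) = \bigl(A_1A_3+A_2^2+r(A_1^2+t^4A_3^2)\bigr)(dt)^4.
\end{equation}
For $f \in R_X$ we have $Q(f)=\rho(f)(df)^2$. As $R_X$ has Zariski dense image in the generic fiber of $W$, these formulas glue to a quadratic form $Q\colon W \to \Theta^2$. The radical of its polar form is the subbundle $\Theta\subset W$, on which $Q$ vanishes nowhere. Hence $Q=0$ defines a smooth conic bundle $P_\rho$ over $X^{(2)}$. Its sections are the isotropic line subbundles $\ell\subset W$; generically, these are the lines spanned by the $f \in R_X$ with $\rho(f)=0$.

Let $w(\rho) \in H^2(X^{(2)},\mu_2)$ be the boundary of the class of $P_\rho$ for the central extension $1 \to \mu_2 \to \mathrm{SL}_2 \to \mathrm{PGL}_2 \to 1$. In the Kummer sequence
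\[
0 \to \Pic(X^{(2)})/2 \xrightarrow{c_1} H^2(X^{(2)},\mu_2) \to \Br(X^{(2)})[2] \to 0,
\]
it maps to the Brauer class of $P_\rho$, which is the \emph{SY class} of $\rho$.
\end{defn}

The SY class vanishes if and only if the generic fiber of $P_\rho$ has a rational point, if and only if $P_\rho$ is the bundle $\PP(E)$ of lines in a vector bundle $E$ of rank $2$. In that case $w(\rho)=c_1(\det E)$. Part (a) below refines \cite[Remark~6.7]{KLW}.

\begin{lemma} \label{L:split}
Suppose that $P_\rho=\PP(E)$. Put $\calA=\Theta\otimes(\det E)^{-1}$, and let $F$ be the absolute Frobenius of $X^{(2)}$.
\begin{enumerate}
\item[(a)] We have $W/\Theta \cong F^*E\otimes\calA$. The isotropic subbundle $\ell\subset W$ corresponding to a line subbundle $M \subset E$ is isomorphic to $M^2\otimes\calA$. In particular, $w(\rho)=c_1(\Theta\otimes\ell)$.
\item[(b)] For any such $\ell$, the map $\ell^2\to\Theta$ given by $f\otimes f\mapsto(df)^2$ has divisor $Z^{(2)}$, where $Z$ is a sum of distinct separable points of $X$. In particular, $c_1(\Theta)=c_1(\calO_X(Z)^{(2)})$.
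\end{enumerate}
\end{lemma}
\begin{proof}
The tautological subbundle on $\PP(W)$ restricts to $\calO_{\PP(E)}(-2)\otimes\calA'$ for some line bundle $\calA'$ on $X^{(2)}$. A smooth conic is embedded by a complete linear system, so $W \cong (\Sym^2E^\vee)^\vee\otimes\calA'$. The first factor is the bundle of symmetric tensors in $E \otimes E$, and the conic consists of the lines spanned by the tensors $v\otimes v$. In the local basis $e_1\otimes e_1$, $e_1\otimes e_2+e_2\otimes e_1$, $e_2\otimes e_2$, its equation is $T_1T_3+T_2^2=0$. The radical is spanned by the middle vector, so it is $\det E\otimes\calA'$, and the quotient by it is $F^*E\otimes\calA'$. Hence $\calA'\cong\calA$, and (a) follows.

For (b), lift a local generator of $\ell$ to a regular function $f$. Then $\rho(f)=0$, so \eqref{eq:pseudotame} holds at each geometric point $x$. Since $f$ is nonzero in the fiber of $W$, we have $n_x(f)\in\{1,3\}$. Thus $f$ is tame at $x$, and the points with $n_x(f)=3$ are separable by Lemma~\ref{L:separable}. The section $(df)^2$ of $\Theta$ has simple zeros on $X^{(2)}$ at these points, and no other zeros.
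\end{proof}

The last part of the following proof is the cubing argument of \cite[\S 4]{SY20}. The new point is that the hypothesis on $w(\rho)$ lets us carry it out using only separable points.

\begin{theorem} \label{T:criterion}
For an SY structure $\rho$ on $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a tame $f\in R_X$ with $\rho(f)=0$.
\item[(b)] We have $w(\rho)=c_1(\Lambda^{(2)})$ for some $\Lambda\in\Pic(X)$.
\item[(c)] We have $w(\rho)=c_1(\Theta\otimes\Lambda^{(2)})$ for some $\Lambda\in\Pic(X)$.
\end{enumerate}
Hence $X$ admits a tame morphism if and only if these conditions hold for some $\rho$.
\end{theorem}
For $k$ perfect, (b) just says that the SY class vanishes, and we recover \cite[Lemmas~5.4 and~6.6]{KLW} as far as existence is concerned.
\begin{proof}
Each condition implies that $P_\rho=\PP(E)$ for some $E$. Hence (b) and (c) are equivalent by Lemma~\ref{L:split}(b).

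Assume (a), and let $\ell\subset W$ be the line subbundle generically spanned by $f$. By Lemma~\ref{L:separable}, the divisor of $f$ as a rational section of $\ell$ is $D^{(2)}$, where
\begin{equation} \label{eq:divisor}
D=\sum_{x \text{ separable}} \lfloor n_x(f)/4\rfloor\, x.
\end{equation}
Now (c) follows from Lemma~\ref{L:split}(a).

Assume (c). We first find an isotropic $\ell$ that comes from $\Pic(X)$. If $k$ is finite, then any $\ell$ will do. If $k$ is infinite, twist $E$ so that $\calA\cong\Lambda^{(2)}$. For $H$ sufficiently ample on $X$, the bundle $E\otimes H^{(2)}$ is globally generated of rank $2$, so it has a nowhere vanishing section. The corresponding $\ell$ is $(H^{-2}\otimes\Lambda)^{(2)}$.

Fix a separable point $\infty$, of degree $\delta$, and put $U=X\setminus\{\infty\}$. For large $j$ we can write $\ell\cong\calO_X(D'-j\infty)^{(2)}$ with $D'$ effective and supported at separable points. We can also choose a nonconstant $u\in\calO(U)$ with only separable zeros. (Both statements follow from Bertini's theorem if $k$ is infinite, and separability is automatic if $k$ is finite.) As $U$ is affine, the section of $\ell|_U$ defined by $D'$ lifts to some $f_0\in\calO(U)$. Put $f=u^{4i}f_0$ with $i \geq 1$. Then $\rho(f)=0$. By Lemma~\ref{L:split}(b), the zero set $Y$ of $df$ on $U$ consists of separable points. It does not depend on $i$, whereas the odd integer $e=-n_\infty(f)$ tends to infinity with $i$. We take $i$ large.

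We will twice use the following consequence of the vanishing of $H^1$ on $X^{(2)}$ in degrees above $2g-2$. Suppose that $m$ and $m_y \geq 0$ are integers with $m\delta-\sum_{y\in Y}m_y\deg y>2g-2$. Given $A_y\in\kappa(y)[[t_y^4]]$ and $A_\infty\in\kappa(\infty)((t_\infty^4))$, there exists $h\in\calO_2(U)$ with
\[
\ord_y(h-A_y)\geq 4m_y \quad (y \in Y), \qquad \ord_\infty(h-A_\infty)\geq -4m.
\]
First take $m=\lfloor e/4\rfloor$, $m_y=1$, $A_y=1+f(y)$, and $A_\infty$ as in \eqref{eq:pseudotame}. After adding the resulting $h$ to $f$, which changes neither $df$ nor $\rho(f)$, the function $f$ has a pole of order exactly $e$ at $\infty$ and no zero in $Y$. In particular, its zeros on $X_{\kbar}$ are simple.

We have $\rho(f^3)=0$, and $n_y:=n_y(f^3)=n_y(f)\geq3$ for $y\in Y$. Now let $A_y$ be given by \eqref{eq:pseudotame} for $f^3$, and take $A_\infty=0$, $m=\lfloor 3e/4\rfloor$, and $m_y=\lceil n_y/4\rceil$. This is allowed for large $e$, because
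\[
\sum_{y \in Y} m_y\deg y\leq\sum_{y \in Y}\frac{n_y-1}{2}\deg y=g-1+\frac{(e+1)\delta}{2}.
\]
The resulting function $f^3+h$ has odd order $n_y$ at each $y\in Y$, and odd order $-3e$ at $\infty$. Its differential is $f^2\,df$, so its other geometric ramification points are zeros of $f$. At such a point $f$ is a uniformizer and $h\in\kbar[[f^4]]$, so the ramification index is $3$. Thus $f^3+h$ is tame, and $\rho(f^3+h)=0$.
\end{proof}

\section{A parity obstruction}

By Tsen's theorem, $H^2(X^{(2)}_{\kbar},\mu_2)=\Pic(X^{(2)}_{\kbar})/2$, and the degree identifies this group with $\ZZ/2\ZZ$. We now compute the image of $w(\rho)$ in it. The following lemma uses the method of Mumford \cite{Mum71}.

\begin{lemma} \label{L:Mumford}
Let $E,E'$ be bundles of rank $2$ on a curve over an algebraically closed field, with $\det E\otimes\det E'\cong\omega$. Then $h^0(E\otimes E')\equiv\deg E \pmod 2$.
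\end{lemma}
\begin{proof}
The bundle $G=E\otimes E'$ carries the $\omega$-valued quadratic form given in local bases by $\sum u_{ij}e_i\otimes e'_j\mapsto u_{11}u_{22}-u_{12}u_{21}$. Its polar form identifies $G$ with $G^\vee\otimes\omega$, so $\chi(G)=0$.

Let $E_1\subset E$ have colength $1$. Near the point $x$ where they differ, we may assume that $E_1$ is spanned by $te_1,e_2$, with $t$ a uniformizer. Let $E_1'\supset E'$ be spanned by $t^{-1}e_1',e_2'$ at $x$ and equal to $E'$ elsewhere. The pair $(E_1,E_1')$ again satisfies the hypothesis. Put $G_1=E_1\otimes E_1'$, $G_+=G+G_1$, and $G_-=G\cap G_1$. Then $G_-\cong G_+^\vee\otimes\omega$, so
\[
h^0(G_+)-h^0(G_-)=\chi(G_+)=1.
\]
Choose a global section $v$ of $G_+$ not lying in $G_-$. The value of the quadratic form on $v$ is a differential with at most a simple pole at $x$ and no other pole. Its residue is a nonzero multiple of $u_{12}(x)\cdot(tu_{21})(x)$, and must vanish. Hence $v$ lies in exactly one of $G$ and $G_1$, and so $h^0(G)-h^0(G_1)=\pm1$.

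Finally, $E$ contains $M\oplus M$ for a sufficiently negative line bundle $M$, with colength congruent to $\deg E$ modulo $2$. Repeating the previous step reduces us to the case $E=M\oplus M$, where both sides are even.
\end{proof}

\begin{theorem} \label{T:parity}
For every SY structure $\rho$, the image of $w(\rho)$ in $\ZZ/2\ZZ$ is $a_X$.
\end{theorem}
\begin{proof}
We may assume that $k=\kbar$, so that Lemma~\ref{L:split} applies. Differentiation identifies $W/\Theta=\calO/\calO_1$ with the sheaf of regular exact differentials. By the projection formula,
\[
a_X=h^0(F^*E\otimes\calA)=h^0(E\otimes F_*\calA).
\]
Taking square roots identifies $F_*\calO_2$ with $\calO_1$, so $\det F_*\calO_2\cong\Theta$. Since pushforward by $F$ is the identity on divisors, $\det F_*\calA\cong\calA\otimes\Theta$. Therefore $\det E\otimes\det F_*\calA\cong\Theta^2\cong\omega_{X^{(2)}}$, and Lemma~\ref{L:Mumford} gives $a_X\equiv\deg E \pmod 2$.
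\end{proof}

We deduce a characteristic $2$ counterpart of Serre's formula for covers with odd ramification \cite{Ser90}.

\begin{cor} \label{C:parity}
If $f\in R_X$ is tame, then
\[
\#\{x\in X(\kbar): e_x\equiv\pm3 \bmod 8\}\equiv a_X \pmod 2.
\]
In particular, a curve with odd $a$-number and even index admits no tame morphism.
\end{cor}
\begin{proof}
Write $n_x=n_x(f)=\pm e_x$. By Theorem~\ref{T:parity}, Lemma~\ref{L:split}(a), and \eqref{eq:divisor},
\[
a_X\equiv g-1+\deg D=\sum_{x\in X(\kbar)}\left(\frac{n_x-1}{2}+\left\lfloor\frac{n_x}{4}\right\rfloor\right) \pmod 2.
\]
A summand is odd exactly when $n_x\equiv\pm3 \pmod 8$. By Lemma~\ref{L:separable}, the sum of these points is a divisor defined over $k$.
\end{proof}

\section{Fields over which all curves admit tame morphisms}

To apply Corollary~\ref{C:parity}, we need curves of even index with odd $a$-number. We construct them as towers of two Artin--Schreier covers; see \cite{BC20} for a general study of $a$-numbers in such covers.

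Let $k$ be perfect. Consider a double cover of $X$ given by $\wp(y)=h$, and a differential $\eta_0+y\eta_1$ on it, where $\eta_0,\eta_1$ are rational differentials on $X$. Its image under $\calC$ is $\calC(\eta_0+h\eta_1)+y\,\calC(\eta_1)$, so
\begin{equation} \label{eq:exact}
\eta_0+y\eta_1 \text{ is exact} \iff \eta_1 \text{ and } \eta_0+h\eta_1 \text{ are exact}.
\end{equation}
Above a point where $h$ is regular, $\eta_0+y\eta_1$ is regular if and only if $\eta_0$ and $\eta_1$ are. Above a pole $x$ of $h$ of odd order $m$, the two summands have orders $2\ord_x\eta_0+m+1$ and $2\ord_x\eta_1+1$. These have different parities, so
\begin{equation} \label{eq:regular}
\eta_0+y\eta_1 \text{ is regular above } x \iff \ord_x\eta_0\geq-\tfrac{m+1}{2} \text{ and } \ord_x\eta_1\geq0.
\end{equation}

\begin{lemma} \label{L:double cover}
Suppose that $k$ is perfect and infinite. Let $\xi\in H^0(X,\omega_X)^\vee$, and let $r$ be the rank of the form $(s,s')\mapsto\xi(ss')$ on $H^0(X,\theta)$. Then there is a curve $Y$ which is a double cover of $X$ and has $a_Y=2a_X-r$.
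\end{lemma}
\begin{proof}
Represent $\xi\in H^1(X,\calO)$ by a family $(z_x)$ of elements of $K$, almost all zero, indexed by the closed points. Let $D$ be a reduced effective divisor of large degree. Since $H^1(X,\calO(D))=0$, there is $h\in K$ such that $h_x:=h+\wp(z_x)$ lies in $\calO(D)_x$ for all $x$. After adding a general section of $\calO(D)$ to $h$, we may assume that $h_x$ has a simple pole at $x$ for each $x\in D$. Define $Y$ by $\wp(y)=h$.

Note that $\wp(y+z_x)=h_x$. By \eqref{eq:regular}, the differential $\eta_0+y\eta_1$ is regular on $Y$ if and only if $\eta_1$ is regular and $\eta_0+z_x\eta_1\in\omega_X(D)_x$ for all $x$. By \eqref{eq:exact}, it is exact if and only if $\eta_1=s^2$ and $\eta_0+h\eta_1=s_0^2$ for rational sections $s,s_0$ of $\theta$. In that case
\[
\eta_0+z_x\eta_1=(s_0+z_xs)^2+h_xs^2.
\]
A square cannot have a simple pole. Hence $a_Y$ is the dimension of the space of pairs $(s,s_0)$ with $s\in H^0(\theta)$ and $s_0+z_xs\in\theta_x$ for all $x$. Given $s$, such an $s_0$ exists if and only if $\xi\cup s=0$ in $H^1(\theta)$, and it is then unique up to $H^0(\theta)$. By Serre duality, these $s$ form a space of dimension $a_X-r$.
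\end{proof}

\begin{prop} \label{P:odd cover}
Suppose that $k$ is perfect and $X$ has even index. Then some curve $Y$ over $k$ with a finite morphism to $X$ has odd $a$-number.
\end{prop}
\begin{proof}
The field $k$ is infinite, since curves over finite fields have index $1$. Choose a functional $\epsilon$ on $H^0(\omega_X^2)$ for which the form $\epsilon(\eta\eta')$ on $H^0(\omega_X)$ is nondegenerate. This is possible because the condition is open, and over $\kbar$ it holds for a sum of evaluations at $g$ general points. By Serre duality, $\epsilon$ defines an extension $0\to\calO\to V\to\omega_X\to0$ with $h^0(V)=1$.

Let $D$ be a reduced effective divisor of large degree $n$, which is necessarily even, and put $\calL=\theta(D)$. Then $h^0(\calL)=n$. A general section of $V^\vee\otimes\calL$ vanishes nowhere, and gives an extension
\[
0\to\omega_X\otimes\calL^{-1}\to V\to\calL\to0.
\]
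Let $\xi_0\in H^0(\calL^2)^\vee$ be its class. The boundary map $H^0(\calL)\to H^0(\calL)^\vee$ is given by the form $\xi_0(ss')$ and has kernel $H^0(V)$. This form therefore has rank $n-1$.

Choose $h\in K$ with polar divisor $3D$, and define $X'$ by $\wp(y)=h$. Let $\eta_0+y\eta_1$ be regular and exact on $X'$. By \eqref{eq:regular}, $\eta_1$ is regular and $\eta_0 \in H^0(\omega_X(2D))$. The exact differential $\eta_0+h\eta_1$ cannot have a pole of order $3$, so $\eta_1$ vanishes along $D$, and hence is zero. Thus the regular exact differentials on $X'$ are the pullbacks of the squares of the elements of $H^0(\calL)$. This identifies $H^0(X',\theta_{X'})$ with $H^0(X,\calL)$, compatibly with products and with the inclusion $H^0(X,\calL^2)\subset H^0(X',\omega_{X'})$.

Extend $\xi_0$ to a functional on $H^0(X',\omega_{X'})$. Lemma~\ref{L:double cover} then gives a double cover $Y$ of $X'$ with $a_Y=2n-(n-1)=n+1$.
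\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main1}]
Assume (a). For $b\in k^\times$, consider the elliptic curve $y^2+xy=x^3+b$, with origin $O$. Over $\kbar$ we have $\divi(dx)=2T-2O$, where $T=(0,b^{1/2})$. By Lemma~\ref{L:separable}, the class of $T-O$ is rational over $k$, so $b$ is a square. Thus $k$ is perfect. If some curve had even index, then so would the curve $Y$ of Proposition~\ref{P:odd cover}, and $Y$ would have no tame morphism by Corollary~\ref{C:parity}. This proves (b).

Assume (b). If $k$ is finite, then (c) holds by Lang's theorem. Otherwise, Bertini's theorem shows that every torsor under a nonzero abelian variety contains a curve, and so has a point of odd degree. Its class therefore has odd order, which proves (c).

Assume (c), and let $J$ be the Jacobian of $X^{(2)}$. By Tsen's theorem and the Hochschild--Serre spectral sequence, there is an exact sequence
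\[
\Br(k)\to\Br(X^{(2)})\to H^1(k,\Pic(X^{(2)}_{\kbar})).
\]
Every element of the first group has odd order, because $k$ is perfect. The same holds for the last group, which is a quotient of $H^1(k,J)$. Hence all SY classes vanish, and (a) follows from Theorem~\ref{T:criterion}.
\end{proof}

\begin{remark}
Condition (b) holds for algebraic extensions of $\FF_2$, for perfect pseudo algebraically closed fields, and for perfect fields without extensions of even degree. It fails for the perfect closure $k$ of any field with a discrete valuation. Indeed, let $s$ be a uniformizer and let $k'/k$ be given by $\wp(z)=s^{-1}$, with involution $\gamma$. Let $T$ be the point of order $2$ on an ordinary elliptic curve $A$ over $\FF_2$. As $\gamma$ acts trivially on the residue field, $\gamma P-P=T$ has no solution in $A(k')$, so (c) fails.
\end{remark}

\section{Field extensions}

We now prove the upper bounds in Theorem~\ref{T:main2}. As in \cite[Theorem~7.7]{KLW}, the problem is reduced to splitting a torsor under the $2$-torsion of a Jacobian.

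\begin{theorem} \label{T:upper}
Suppose that $a_X$ is even, or $g$ is even, or $X$ has odd index. Let $\iota$ be the largest power of $2$ dividing the index of $X$. Then $X$ acquires a tame morphism over an extension of degree at most $4^g\iota$. If $k$ is perfect, then degree at most $2^{\sigma_X}$ suffices.
\end{theorem}
\begin{proof}
Under any of the hypotheses, there is a line bundle $M$ of the form $\Lambda^{(2)}$ or $\Theta$ with $\deg M\equiv a_X \pmod 2$. Fix an SY structure $\rho$ and put $c=w(\rho)-c_1(M)$. By Theorem~\ref{T:criterion}, it suffices to kill $c$.

Let $\pi\colon X^{(2)}\to\Spec k$ be the structure morphism, and let $J$ be the Jacobian of $X^{(2)}$. We have $\pi_*\mu_2=\mu_2$ and $R^1\pi_*\mu_2=J[2]$. The Leray spectral sequence gives an exact sequence, functorial in $k$,
\[
H^2(k,\mu_2)\to\ker\bigl(H^2(X^{(2)},\mu_2)\to H^0(k,R^2\pi_*\mu_2)\bigr)\to H^1(k,J[2]).
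\]
By Theorem~\ref{T:parity}, $c$ vanishes over $\kbar$, hence over a finite extension, so it lies in the middle group. The resulting $J[2]$-torsor is a finite scheme of length $4^g$ with $2^{\sigma_X}$ geometric points. The residue field $L$ of one of its points has degree at most $4^g$, and at most $2^{\sigma_X}$ if $k$ is perfect. Over $L$, the class $c$ comes from some $\alpha\in H^2(L,\mu_2)=\Br(L)[2]$. If $k$ is perfect, then $\alpha=0$ and we are done.

In general, $\alpha$ pulls back to the SY class of $\rho$ over $L$. The conic \eqref{eq:Q} has the $K$-point $(t^2:t:1)$, so $\alpha$ dies in $\Br(L(X))$, and hence in $\Br(X_L)$. It is thus split by the residue field of every closed point of $X_L$. Its index is a power of $2$, so it divides $\iota$. A further extension of degree at most $\iota$ therefore kills $\alpha$.
\end{proof}

\begin{cor} \label{C:rank zero}
Every curve of $2$-rank zero over a perfect field admits a tame morphism.
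\end{cor}
\begin{proof}
Multiplication by $2$ is bijective on $\Pic^0(X_{\kbar})$, so the torsor $\Pic^1_{X/k}$ has odd order. Hence there is a Galois-invariant divisor class of odd degree. As $\Br(k)$ has no $2$-torsion, an odd multiple of this class contains a divisor on $X$. Thus $X$ has odd index, and Theorem~\ref{T:upper} applies.
\end{proof}

\begin{cor} \label{C:upper}
All of the upper bounds in Theorem~\ref{T:main2} hold.
\end{cor}
\begin{proof}
The index divides $2g-2$, so $\iota\leq2$ for even $g$. Thus Theorem~\ref{T:upper} gives the bounds in (a) and (d). For (b), use Theorem~\ref{T:upper} in the ordinary case and Corollary~\ref{C:rank zero} otherwise.

For (c), a canonical divisor provides a point of degree at most $2g-2$, and we apply (d) over its residue field. If $k$ is perfect and $a_X$ is even, then degree $2^g \leq (g-1)2^{g-1}$ suffices. If $k$ is perfect and $a_X$ is odd, then $\sigma_X\leq g-1$ and a section of $\theta$ provides a point of degree at most $g-1$; apply Theorem~\ref{T:upper} over its residue field.
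\end{proof}

\section{Hyperelliptic curves}

For the lower bounds, we make the SY classes of certain hyperelliptic curves explicit. This extends the computations for elliptic curves in \cite[\S 8]{KLW}.

In the next two lemmas, $k$ is perfect and $X$ is given by
\begin{equation} \label{eq:hyperelliptic}
y^2+y=h=h_0+\sum_{j=1}^n\frac{c_j}{x+x_j},
\end{equation}
where $h_0\in k[x]$ has odd degree, the $c_j\in k$ are nonzero, and the $x_j\in k$ are distinct. If $\deg h_0=1$, then \eqref{eq:exact} and \eqref{eq:regular} show that $X$ is ordinary of genus $n$, so it has only one SY structure.

\begin{lemma} \label{L:structure}
There is an SY structure on $X$ with $\rho(x)=(dh)^2$.
\end{lemma}
\begin{proof}
Put $\rho(f)=(dh)^2+S(f,x)$. We check regularity over $\kbar$. Away from the poles of $h$, either $x$ or $1/x$ is a local coordinate, and $\rho(x)=\rho(1/x)=(dh)^2$ is regular. Since $y=y^4+h+h^2$, we have $S(y,h)=(dh)^2$, and so $\rho(y)=S(h,x)$. This is pulled back from $\PP^1$, where it is regular at the poles of $h$ because they have odd order. Above these poles $y$ has odd order, so $\rho(t)=\rho(y)+S(y,t)$ is regular there for any local coordinate $t$.
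\end{proof}

Given any SY structure, write $\rho(x)=b^4(dx)^2$. Taking fourth roots identifies $K_2$ with $K$, and the generic fiber of $P_\rho$ with the conic
\begin{equation} \label{eq:conic}
T_1T_3+T_2^2+b(T_1^2+xT_3^2)=0.
\end{equation}

\begin{lemma} \label{L:reciprocity}
Suppose that \eqref{eq:conic} has a $K$-point, where $b=b_0+\sum_j c_j^{1/2}/(x+x_j)$ with $b_0\in k[x]$. Fix $1 \leq i\leq n$ and put
\[
\beta_j=c_j\Bigl(b_0(x_j)^2+\sum_{l\neq j}\frac{c_l}{(x_j+x_l)^2}\Bigr),\qquad H=\sum_{j\leq i}\frac{c_j}{x+x_j}.
\]
For a closed point $P$ of $X$, let $\delta(P)\in\kappa(P)/\wp(\kappa(P))$ be the class of $H(P)$ or of $(h+H)(P)$, whichever is finite; these agree when both are finite. Then there is a finite set $\Sigma$ of closed points such that
\[
\beta_1+\dots+\beta_i\equiv\sum_{P\in\Sigma}\Tr_{\kappa(P)/k}\delta(P) \pmod{\wp(k)}.
\]
\end{lemma}
\begin{proof}
The conic has a point with $T_3=1$. Putting $z=bT_1$, we get $b^2x=\wp(z)+bT_2^2$. Hence
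\[
xb\,db=(1+\calC)\Bigl(z^2\frac{db}{b}+T_2^2\,db\Bigr).
\]
Now regard $xb\,db$ as a differential on $\PP^1$. Since $\calC(b\,db)=db$, the form $b\,db$ has no residues. So the residue of $xb\,db$ at $x_j$ is that of $(x+x_j)b\,db$, namely $\beta_j^{1/2}$. By partial fractions, a differential on $\PP^1$ without residues is killed by a power of $\calC$, so it lies in the image of $1+\calC$. Moreover, $\calC$ takes $\beta_j\,dx/(x+x_j)$ to $\beta_j^{1/2}\,dx/(x+x_j)$. It follows that
\[
\omega:=\sum_{j=1}^n\beta_j\frac{dx}{x+x_j}=\eta+\calC\eta
\]
for some rational differential $\eta$ on $X$. By \eqref{eq:regular}, $\omega$ is regular on $X$. As $\calC$ lowers the order of multiple poles and takes square roots of residues, all poles of $\eta$ are simple with residue $1$. Let $\Sigma$ be the set of these poles.

We apply the residue theorem to $H\eta$. A point $P$ where $H$ is regular contributes $\Tr H(P)$ if $P\in\Sigma$, and zero otherwise. The remaining points are the rational points $P_j$ above $x_j$ for $j\leq i$. There we write $H=(h+H)+y+y^2$. The first term contributes $\delta(P_j)$ if $P_j\in\Sigma$, and zero otherwise. Modulo $\wp(k)$, the other two contribute
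\[
\Res_{P_j}(y\eta)+\Res_{P_j}(y\,\calC\eta)^2\equiv\Res_{P_j}(y\omega)=\beta_j,
\]
where the last equality holds because $\Tr_{K/k(x)}y=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main3}]
On this curve $dx$ is regular and exact. By Lemma~\ref{L:structure}, each $\lambda\in k$ therefore gives an SY structure with $b=x+\lambda+x^{-1}$. For $\lambda=0$ it is defined over $\FF_2$, so its SY class is trivial by \cite[Theorem~7.6]{KLW}.

Suppose that the class for $\lambda=s^{-1}$ is trivial, and apply Lemma~\ref{L:reciprocity} over $\FF_2((s))^{\perf}$. Here $\beta_1=s^{-2}$. Each $\delta(P)$ is represented by $x(P)^{-1}$ or $x(P)^3$, and one of these is integral. Thus $s^{-1}$ is congruent to an integral element modulo the image of $\wp$. This is false, as $\wp(z)=s^{-1}$ defines a ramified extension of $\FF_2((s))$.
\end{proof}

We now allow $k$ to be imperfect. Suppose that $h\in k(x)$ has at most double poles, along an \'etale divisor cut out by a binary form $\Pi$ of degree $n+1$. Suppose also that modulo $\wp(\kbar(x))$ it is congruent to
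\[
h^*=c_0x+a+\sum_{j=1}^n\frac{c_j}{x+x_j} \qquad (c_0,\dots,c_n \in \kbar^\times),
\]
where $\infty,x_1,\dots,x_n$ are the zeros of $\Pi$. Then $Y^2+\Pi Y=\Pi^2h$ defines a double cover $X$ of $\PP^1_k$. Over $\kbar$, translating $Y$ by a binary form replaces $h$ by $h^*$, so $X$ is a smooth ordinary curve of genus $n$. We refer to it as the curve $y^2+y=h$.

\begin{lemma} \label{L:inseparable}
In this situation, suppose that all $x_j$ lie in $k$ and that $X$ admits a tame morphism. Then $c_j/c_0\in k$ for all $j$.
\end{lemma}
\begin{proof}
Let $y^* \in \kbar(X)$ satisfy $\wp(y^*)=h^*$. Let $R$ and $I$ be the polar divisors of $y^*$ and $x$; then $\deg R=n+1$ and $\divi(dx)=2R-2I$. By Lemma~\ref{L:separable}, $R$ is linearly equivalent to a divisor defined over $k$. Since $h^0(\omega(-R))=h^0(\theta(-I))=0$, we have $h^0(R)=2$. Hence the morphism $y^*$ is defined over $k$ up to an automorphism of its target. Its ramification divisor
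\[
\divi(dy^*)+2R=\divi(dh^*/dx)+2\divi(dx)+2I
\]
is therefore defined over $k$, and so is $\divi(dh^*/dx)$. Thus $dh^*/dx=c_0+\sum_j c_j/(x+x_j)^2$ is a constant multiple of an element of $K\cap\kbar(x)=k(x)$, and the claim follows.
\end{proof}

\begin{defn}
A \emph{generic family of total genus $g$} is a finite collection of curves
\[
y^2+y=x+a+\sum_{j=1}^n\frac{c_j^2}{(x+x_j)^2}
\]
whose genera $n$ add up to $g$. Each curve has its own parameters $a,x_j,c_j^2$, and all of the parameters are algebraically independent over $\FF_2$. The base field $k_0$ is the field they generate; it does not contain the $c_j$. Each of the curves has a rational point above $x=\infty$.
\end{defn}

\begin{prop} \label{P:separable degree}
Let $L_0/k_0$ be a finite extension such that every curve in the family admits a tame morphism over $L_0^{\perf}$. Then $2^g$ divides the separable degree of $L_0/k_0$.
\end{prop}
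\begin{proof}
Introduce independent variables $\bar a,\bar x_j,\bar c_j$ for each curve, and let $\kappa$ be the perfect closure of the field they generate. Embed $k_0^{\perf}$ in the henselian valued field $k=\kappa((s))^{\perf}$ by
\[
a=\bar a s^{-1},\qquad c_j=\bar c_js^{2(n-j)},\qquad x_j=\bar x_js^{2(n-j)+1}.
\]
Then $L_0^{\perf}\otimes_{k_0^{\perf}}k$ is a product of fields $L$, whose degrees over $k$ add up to the separable degree of $L_0/k_0$. It suffices to prove that $2^g$ divides each $[L:k]$. Normalize the valuation by $\ord s=1$, and write $L^{\ur}$ for the maximal unramified extension. By Hensel's lemma, elements of positive valuation lie in the image of $\wp$.

Fix one of the curves and an index $1 \leq i\leq n$. Over $L$, the curve has the form \eqref{eq:hyperelliptic} with $h_0=x+a$, and Lemma~\ref{L:reciprocity} applies with $b_0=1$. We have
\[
\beta_1+\dots+\beta_i=\sum_{j\leq i}c_j+\sum_{j\leq i<l}\frac{c_jc_l}{(x_j+x_l)^2}.
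\]
The term indexed by $(j,l)$ has valuation $2(l-j-1)$. So this element is integral, with reduction $u_i=\bar c_i\bar c_{i+1}/\bar x_{i+1}^2$ if $i<n$, and $u_n=\bar c_n$ if $i=n$. Next write $h+H=G+a_i$, where
\[
G=x+\sum_{j>i}\frac{c_jx}{x_j(x+x_j)},\qquad a_i=a+\sum_{j>i}\frac{c_j}{x_j}=\Bigl(\bar a+\sum_{j>i}\frac{\bar c_j}{\bar x_j}\Bigr)s^{-1}.
\]
We claim that
\begin{equation} \label{eq:dichotomy}
u_i\in\wp(L)\qquad\text{or}\qquad a_i\in\wp(L^{\ur}).
\end{equation}

Suppose that $a_i\notin\wp(L^{\ur})$. Let $P$ be a closed point of the curve over $L$, and put $v=\ord x(P)-2(n-i)$, allowing $v = \pm\infty$. Term by term, we see that $\ord H(P)\geq-v$ if $v\leq0$, and $\ord G(P)\geq v$ if $v\geq0$. Hence $\delta(P)=0$ if $v<0$, and $\delta(P)=a_i$ if $v>0$. If $v=0$, then $H(P)$ and $G(P)$ are integral. The equation $\wp(y)=H+G+a_i$ then shows that $a_i\in\wp(\kappa(P)^{\ur})$, so $[\kappa(P)^{\ur}:L^{\ur}]$ is even. This is also the degree of $\kappa(P)$ over its maximal unramified subextension. The trace of $H(P)$ therefore has positive valuation, so $\Tr\delta(P)=0$.

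Lemma~\ref{L:reciprocity} now shows that $u_i$ is congruent to $0$ or $a_i$ modulo $\wp(L)$. The second case is impossible because $u_i\in\wp(L^{\ur})$. This proves \eqref{eq:dichotomy}.

Now let the curve and $i$ vary. The $g$ elements $u_i$ are linearly independent in $\kappa/\wp(\kappa)$, since a nonempty sum of them is a polynomial of degree $1$ in some $\bar c_i$. The $g$ elements $a_i$ are linearly independent in $k^{\ur}/\wp(k^{\ur})$, since a nonempty sum of them has a simple pole in $s$. If $m$ of the $u_i$ lie in $\wp(L)$, then $2^m$ divides the residue degree of $L/k$, and $2^{g-m}$ divides $[L^{\ur}:k^{\ur}]$ by \eqref{eq:dichotomy}. The product of these two degrees is $[L:k]$.
\end{proof}

\begin{cor} \label{C:pointed}
Let $X/k_0$ be a generic family consisting of one curve of genus $g$. Every finite extension of $k_0$ over which $X$ admits a tame morphism has degree divisible by $4^g$. Every such extension of $k_0^{\perf}$ has degree divisible by $2^g$.
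\end{cor}
\begin{proof}
By Lemma~\ref{L:inseparable}, such an extension of $k_0$ contains $c_1,\dots,c_g$, so $2^g$ divides its inseparable degree. The rest follows from Proposition~\ref{P:separable degree}.
\end{proof}

In even genus, we gain one more factor of $2$ by smoothing a union of two conjugate curves.

\begin{theorem} \label{T:even}
For every even $g$, there is a curve $X$ of genus $g$ over some field $k$ such that $2^{2g+1}$ divides the degree of every finite extension $L/k$ over which $X$ admits a tame morphism.
\end{theorem}
\begin{proof}
Let $C,C'$ be a generic family of two curves of genus $g/2$, and mark the parameters of $C'$ with primes. Let $k_1\subset k_0$ be the fixed field of the involution exchanging the two sets of parameters. Put $\zeta=a/(a+a')$, whose conjugate is $\zeta'=\zeta+1$. Let $k=k_1((\tau))$ and $k'=k(\zeta)=k_0((\tau))$. With $z=(x+\zeta)/\tau$ and $z'=(x+\zeta')/\tau$, define $X$ by
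\begin{equation} \label{eq:even}
y^2+y=\tau zz'+(a+a')x+\sum_j\frac{c_j^2}{(z+x_j)^2}+\sum_j\frac{c_j'^2}{(z'+x_j')^2}.
\end{equation}
The right side is invariant under the involution, so it lies in $k(x)$. Over $k'$ we may use $z$ as the coordinate, with $z'=z+\tau^{-1}$. We find
\[
h^*=c_0z+a+\sum_j\frac{c_j}{z+x_j}+\sum_j\frac{c_j'}{z+\tau^{-1}+x_j'},\qquad c_0=1+\tau^{1/2}+(a+a')\tau.
\]
In particular, $X$ is an ordinary curve of genus $g$.

Suppose that $X_L$ admits a tame morphism. Put $L'=L(\zeta)$, and let $\lambda$ be its residue field. By Lemma~\ref{L:inseparable}, $L'$ contains all $c_j/c_0$ and $c_j'/c_0$. Hence $\lambda$ contains all $c_j$ and $c_j'$, and $2^g$ divides the inseparable degree of $\lambda/k_0$.

Next, the conic \eqref{eq:conic}, formed with the coordinate $z$ and with $b^2=dh^*/dz$, has a point over $L'^{\perf}(X)$. The Gauss valuation with respect to $z$ extends to this field with residue field $\lambda^{\perf}(C)$, and $b$ reduces to the corresponding function for $C$. Scaling the point and reducing it, we see that the SY class of $C$ vanishes over $\lambda^{\perf}$. By symmetry the same holds for $C'$. Theorem~\ref{T:criterion} and Proposition~\ref{P:separable degree} now show that $4^g$ divides $[\lambda:k_0]$.

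If $\zeta\in L$, then $[L:k]=2[L':k']$ and we are done. Otherwise $[L:k]=[L':k']=e\,[\lambda:k_0]$, where $e$ is the ramification index of $L/k$. It remains to show that $e$ is even.

Suppose that $e$ is odd. By Lemma~\ref{L:separable}, $X_L$ has a divisor of odd degree $g-1$, so it has a point over an extension $M/L$ of odd degree. Then $\tau$ has odd valuation in $M$. Also $\zeta\notin M$, so by Hensel's lemma $\zeta$ is not in the residue field of $M$. The point does not lie above $x=\infty$, as that would make $\tau$ a square in $M$. At the point, $x+\zeta$ and $x+\zeta'$ therefore both have valuation $m=\min(0,\ord_M x)$. The first term on the right of \eqref{eq:even} has the odd negative valuation $2m-\ord_M\tau$, while the others have valuation at least $m$. The sum thus has odd negative valuation and cannot lie in $\wp(M)$, a contradiction.
\end{proof}

\section{Curves of genus one}

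It remains to show that $N(1)=\infty$. We arrange for the canonical theta characteristic to be a rational divisor class whose obstruction in $\Br(k)$ has large index. See \cite{CK12} for a general study of such obstructions on curves of genus one.

\begin{theorem} \label{T:genus one}
For every $n \geq 1$, there is a curve $X$ of genus $1$ over some field $k$ such that $2^n$ divides the degree of every finite extension $L/k$ over which $X$ admits a tame morphism.
\end{theorem}
\begin{proof}
Choose a field $k_0$ and a class $\alpha\in\Br(k_0)[2]$ of index $2^n$, such as that of a tensor product of $n$ generic quaternion algebras. By a theorem of Albert \cite[Theorem~9.1.8]{GS06}, a central simple algebra of $2$-power degree in characteristic $2$ is Brauer equivalent to a cyclic algebra. So $\alpha=(k_0'/k_0,\gamma,c)$, where $k_0'/k_0$ is cyclic of some degree $m$ with generator $\gamma$, and $c \in k_0^\times$. Since $2\alpha=0$, we can write $c^2$ as the norm of some $u_0\in k_0'$. Put
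\[
k=k_0((\tau)),\qquad k'=k_0'((\tau)),\qquad r=c\tau^m,\qquad q=r^2,\qquad u=u_0\tau^2.
\]
Then $u$ has norm $q$. Moreover $(k'/k,\gamma,r)=\alpha_k$, which still has index $2^n$.

On the Tate curve $\GG_m/q^{\ZZ}$ over $k'$, the semilinear automorphism $z\mapsto u\gamma(z)$ has order $m$. It is thus a descent datum, defining a curve $X$ over $k$. The class of $D=(r)-(1)$ on $X_{k'}$ has order $2$. Hence $X$ is ordinary, and this is the only class of order $2$; in particular it is Galois invariant. It is the canonical theta characteristic, since $\theta^2$ is trivial and $h^0(\theta)=0$.

We compute its image under the obstruction map $\Pic_{X/k}(k)\to\Br(k)$. If $\gamma D-D=\divi(\varphi)$, then this image is, up to sign, the cyclic class $(k'/k,\gamma,\prod_{i=0}^{m-1}\gamma^i\varphi)$. Put
\[
\vartheta(z)=(1-z)\prod_{i\geq1}(1-q^iz)(1-q^i/z),\qquad \psi(z)=\vartheta(z/r)/\vartheta(z).
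\]
From $\vartheta(qz)=-z^{-1}\vartheta(z)$ we get $\psi(qz)=r\psi(z)$. The twisted action gives $(\gamma\psi)(z)=\psi(z/u)$. Thus $\varphi=\gamma\psi/\psi$ is $q$-periodic with divisor $\gamma D-D$, and
\[
\prod_{i=0}^{m-1}\gamma^i\varphi=\frac{\psi(z/q)}{\psi(z)}=r^{-1}.
\]
The obstruction is therefore $\alpha_k$. If $X_L$ admits a tame morphism, then by Lemma~\ref{L:separable} this obstruction vanishes over $L$, so $2^n$ divides $[L:k]$.
\end{proof}

Theorem~\ref{T:main2} now follows by combining Corollary~\ref{C:upper}, Corollary~\ref{C:pointed}, Theorem~\ref{T:even}, and Theorem~\ref{T:genus one}. We close with the case that these arguments leave open.

\begin{problem}
Determine $N(g)$ for odd $g\geq3$, and $N_{\perf}(g)$ for odd $g\geq5$. By Theorem~\ref{T:upper}, a curve over a perfect field that needs an extension of degree greater than $2^g$ must have odd genus, odd $a$-number, and even index.
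\end{problem}

\end{document}
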